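\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PHP}{\ensuremath{\mathrm{PHP}}}
\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\DeclareMathOperator{\supp}{supp}

\title{Doubling families and primitivity of group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{%
\textbf{2020 Mathematics Subject Classification:} Primary 16S34, Secondary 20C07, 20F50.\newline
\textbf{Key Words:} Primitive ring, group ring, property \PHP, support, free Burnside group.}}

\begin{abstract}\noindent
We give a short, self-contained proof of a theorem of Flores: if a group $G$ has Ozawa's property \PHP\ and a non-abelian free subgroup of cardinality $|G|$, then $RG$ is primitive whenever $R$ is a field, or a domain with $|R|\leq|G|$. The proof rests on one counting lemma and treats both kinds of coefficients at once. It needs no graph theory, no extension of scalars and no \Cs-algebras. It also shows that the free subgroup is unnecessary when $G$ is countable.
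\end{abstract}

\section{Introduction}

A ring is (right) \emph{primitive} when one of its simple right modules has zero annihilator. The first non-trivial groups with a primitive group algebra were found by Formanek and Snider \cite{FoSn72}. Soon afterwards, Formanek treated free products \cite{Fo73}, and the polycyclic-by-finite case was settled by Domanov \cite{Do78}, Farkas--Passman \cite{FaPa78} and Roseblade \cite{Ro78}.

Alexander and Nishinaka \cite{AlNi17} developed Formanek's method into a combinatorial criterion for groups with large free subgroups. Their criterion has been applied to hyperbolic and acylindrically hyperbolic groups \cite{So18,AbDa19}, and to groups with a topologically free, extremely proximal action \cite{Fl26a}.

Flores \cite{Fl26b} then discovered that the combinatorial hypothesis can be replaced by property \PHP, a relative of the Powers property that Ozawa \cite{Oz25} introduced to study reduced group \Cs-algebras (see Definition \ref{php}). His theorem covers, among others, the non-trivial countable linear groups with trivial amenable radical and the countable vigorous groups. Our purpose is to give a simpler proof of it. Throughout, rings have an identity $1\neq0$, and domains need not be commutative.

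\begin{thm}[{\cite[Theorem 1.1]{Fl26b}}]\label{main}
Suppose that a group $G$ has property \PHP\ and has a non-abelian free subgroup of cardinality $|G|$. Then $RG$ is primitive for every domain $R$ with $|R|\leq|G|$, and $KG$ is primitive for every field $K$.
\end{thm}

A few more lines remove one of the hypotheses in the countable case.

\begin{thm}\label{countable}
Suppose that $G$ is a countable group with property \PHP. Then $RG$ is primitive whenever $R$ is a field or a countable domain.
\end{thm}

This reaches groups to which Theorem \ref{main} does not apply. For example, a recent preprint of Cascioli \cite{Ca26} proves that the free Burnside group $B(m,n)$ has property \PHP\ for $m\geq2$ and odd $n\geq557$. For finite $m$, her result and Theorem \ref{countable} show that these torsion groups have primitive group algebras over every field.

We now compare the two proofs of Theorem \ref{main}. The one in \cite{Fl26b} builds a right ideal with a generator for each non-zero $\alpha\in RG$. To show that this ideal is proper, it uses two support estimates. One comes from property \PHP. The other is \cite[Lemma 3.5]{AlNi17}, which is proved there using alternating cycles in edge-coloured graphs and a theorem of Grossman--H\"aggkvist \cite{GrHa83}. Since each $\alpha$ uses up its own free generators, the construction requires $|R|\leq|G|$. Larger fields are reached through Passman's theorem on field extensions \cite[Theorem 2]{Pa73}. That step requires a trivial FC-center, which is obtained from the \Cs-algebraic results of \cite{Oz25,Ro25,BKKO17}.

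We make two changes. First, we attach generators to the \emph{elements of the support} of $\alpha$, rather than to $\alpha$. Over a field, we choose elements $w_F,z_F$ for each finite set $F\subseteq G$ containing $1$, and we let $\rho$ be the right ideal generated by all the elements
\[
 w_Fz_F-1\qquad\text{and}\qquad w_Faz_F\quad(a\in F\setminus\{1\}).
\]
For every $\alpha$ supported in $F$, the product $w_F\alpha z_F$ is then congruent modulo $\rho$ to the identity coefficient of $\alpha$. There are only $|G|$ sets $F$, however large the field is, so Passman's theorem and the \Cs-algebras are no longer needed. Second, we observe that both support estimates are cases of one elementary count (Lemma \ref{count}). This removes the graph theory.

Several ideas are taken from earlier work. The strategy of finding a proper right ideal comaximal with every non-zero ideal is Formanek's \cite{Fo73}. Multiplying by sums of free generators and comparing sizes of supports comes from \cite{AlNi17}. Lemma \ref{count} is an abstract form of the count of good and bad terms in \cite[Lemma 3.1]{Fl26b}, where the \PHP\ witnesses are summed following \cite{Oz25}. Finally, isolating the identity coefficient imitates Powers' averaging argument \cite{Po75}. None of the results of these papers is assumed below.

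\section{Property \texorpdfstring{\PHP}{PHP}}

In this section we recall the definition from \cite[Section 8]{Oz25} and record the part of it that we use.

\begin{defn}[Ozawa]\label{php}
A group $G$ has \emph{property \PHP} if the following holds for each finite $F\subseteq G$ and each $\varepsilon>0$. For all sufficiently large $n$, one can find $t_i\in G$ and $C_i\subseteq D_i\subseteq G$, for $1\leq i\leq n$, such that:
\begin{enumerate}
\item the $2n|F|$ sets $aC_i$ and $at_i^{-1}(G\setminus D_i)$, indexed by $a\in F$ and $1\leq i\leq n$, are pairwise disjoint;
\item for each $h\in G$, at most $\varepsilon\sqrt n$ indices $i$ satisfy $h\in D_i$ or $t_ih\notin C_i$.
\end{enumerate}
\end{defn}

Take $\varepsilon=1/4$, use $\sqrt n\leq n$, and forget the sets $D_i$. For each finite $F\subseteq G$ and all large $n$, we are left with $t_1,\ldots,t_n$ and $C_1,\ldots,C_n$ such that
\begin{equation}\label{weak}
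\begin{gathered}
 \text{the sets $aC_i$ ($a\in F$, $1\leq i\leq n$) are pairwise disjoint, and}\\
 |\{i:t_ih\notin C_i\}|\leq n/4\quad\text{for every }h\in G.
\end{gathered}
\end{equation}
In particular, $G$ is infinite: for $F=\{1\}$, at least $3n/4$ of the disjoint sets $C_i$ are non-empty, and $n$ can be arbitrarily large.

\section{Proof of the main results}

Let $R$ be a ring and $G$ a group. For $u\in RG$, we write $u=\sum_h u(h)h$ and $\|u\|=|\supp(u)|$. Clearly, $\|u\|-\|v\|\leq\|u+v\|\leq\|u\|+\|v\|$. We call a family $(e_j)_{j\in J}$ in $RG$ \emph{doubling} if
\[
 \Big\|\sum_{j\in J}e_ju_j\Big\|\geq2\sum_{j\in J}\|u_j\|
\]
for every choice of elements $u_j\in RG$, all but finitely many of them zero. A subfamily of a doubling family is doubling.

\begin{lem}\label{count}
Let $n\geq4$. For $j\in J$ and $1\leq i\leq n$, let $g_{j,i}\in G$ and $Y_{j,i}\subseteq G$. Suppose that the sets $Y_{j,i}$ are pairwise disjoint and that
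\[
 |\{i:g_{j,i}h\notin Y_{j,i}\}|\leq n/4\qquad\text{for all }j\in J,\ h\in G.
\]
Then the elements $e_j=g_{j,1}+\cdots+g_{j,n}$ form a doubling family.
\end{lem}

\begin{proof}
Put $m=\sum_j\|u_j\|$. The sum $\sum_je_ju_j$ expands into $nm$ non-zero terms $u_j(h)\,g_{j,i}h$, one for each triple $(j,i,h)$ with $h\in\supp(u_j)$. Let $\beta$ be the sum of the terms with $g_{j,i}h\in Y_{j,i}$, and let $\gamma$ be the sum of the others. By hypothesis, $\gamma$ has at most $nm/4$ terms. The terms of $\beta$ involve distinct group elements, because $g_{j,i}h\in Y_{j,i}$ determines $(j,i)$ by disjointness, and then determines $h$. Therefore
\[
 \|\beta+\gamma\|\geq\|\beta\|-\|\gamma\|\geq\tfrac34nm-\tfrac14nm\geq2m.\qedhere
\]
\end{proof}

Each hypothesis on $G$ in Theorem \ref{main} now supplies a doubling family. For the free subgroup, we use the sets from the classical paradoxical decomposition of a free group.

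\begin{lem}\label{z}
If $G$ has property \PHP\ and $F\subseteq G$ is finite, then there is a sum $z$ of elements of $G$ such that $(az)_{a\in F}$ is doubling.
\end{lem}

\begin{proof}
Take $n\geq4$ and $t_i,C_i$ as in \eqref{weak}, and put $z=t_1+\cdots+t_n$. Apply Lemma \ref{count} with $J=F$, $g_{a,i}=at_i$ and $Y_{a,i}=aC_i$.
\end{proof}

\begin{lem}\label{w}
If $G$ has a non-abelian free subgroup of cardinality $|G|$, then $RG$ has a doubling family of size $|G|$.
\end{lem}

\begin{proof}
An uncountable free group has rank equal to its cardinality, and $\mathbb F_2$ contains a free group of infinite rank. So $G$ has a free subgroup $L$ with a basis $\{x_{j,i}:j\in J,\ 1\leq i\leq4\}$, where $|J|=|G|$. Fix a right transversal $T$ for $L$ in $G$. Let $Y_{j,i}$ consist of the elements $\ell t$, with $\ell\in L$ and $t\in T$, for which the reduced word $\ell$ begins with the letter $x_{j,i}$. These sets are pairwise disjoint. For any $h=\ell t$, we have $x_{j,i}h\in Y_{j,i}$ unless $\ell$ begins with $x_{j,i}^{-1}$, and this happens for at most one $i$. Apply Lemma \ref{count} with $n=4$ and $g_{j,i}=x_{j,i}$.
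\end{proof}

\begin{thm}\label{criterion}
Let $G$ have property \PHP, and let $R$ be a field, or a domain with $|R|\leq|G|$. If $RG$ has a doubling family of size $|G|$, then $RG$ is primitive.
\end{thm}

\begin{proof}
Put $S=\{1\}$ if $R$ is a field, and $S=R\setminus\{0\}$ otherwise. Let $J$ be the set of all pairs $j=(F_j,r_j)$, where $F_j$ is a finite subset of $G$ containing $1$ and $r_j\in S$. As $G$ is infinite, $|J|\leq|G|$, so there is a doubling family $(w_j)_{j\in J}$. For each $j$, Lemma \ref{z} gives an element $z_j$, commuting with $R$, such that $(az_j)_{a\in F_j}$ is doubling. Let $\rho$ be the right ideal generated by the elements
\[
 w_jz_jr_j-1\qquad\text{and}\qquad w_jaz_j\qquad(j\in J,\ a\in F_j\setminus\{1\}).
\]

Suppose that $1\in\rho$. Then there are $u_{j,a}\in RG$, for $j\in J$ and $a\in F_j$, all but finitely many of them zero, such that
\[
 1+\sum_ju_{j,1}=\sum_jw_j\Big(z_jr_ju_{j,1}+\sum_{a\in F_j\setminus\{1\}}az_ju_{j,a}\Big).
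\]
The $u_{j,a}$ cannot all vanish, so $m=\sum_{j,a}\|u_{j,a}\|\geq1$. The support of the left side has at most $1+m$ elements. On the right side, $\|r_ju_{j,1}\|=\|u_{j,1}\|$ because $R$ is a domain. Applying the doubling inequality to $(w_j)_j$, and then to each $(az_j)_a$, we see that its support has at least $4m$ elements. Thus $4m\leq1+m$, which is absurd.

Hence $\rho$ lies in a maximal right ideal $M$. The annihilator $I$ of the simple module $RG/M$ is a two-sided ideal contained in $M$. Suppose that $0\neq\alpha\in I$. After multiplying $\alpha$ by a group element, and by a scalar if $R$ is a field, we may assume that $\alpha(1)\in S$. Then $j=(\supp(\alpha),\alpha(1))$ belongs to $J$, and
\[
 w_j\alpha z_j-1=(w_jz_jr_j-1)+\sum_{a\in F_j\setminus\{1\}}(w_jaz_j)\,\alpha(a)\in\rho\subseteq M.
\]
Since $w_j\alpha z_j\in I\subseteq M$, we get $1\in M$, a contradiction. So $I=0$, and $RG$ is primitive.
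\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{w} with Theorem \ref{criterion}.
\end{proof}

It remains to dispense with the free subgroup when $G$ is countable. We use the standard device that produces infinitely many independent right ideals in a non-Ore domain.

\begin{proof}[Proof of Theorem \ref{countable}]
Since $G$ is infinite, we may pick $b\in G\setminus\{1\}$. By Lemma \ref{z}, there is $z$ such that the pair $(z,bz)$ is doubling. Put $w_k=(bz)^kz$ for $k\geq0$. Then $\|w_0u_0\|\geq2\|u_0\|$ and, for $d\geq1$,
\[
 \Big\|\sum_{k=0}^dw_ku_k\Big\|
 =\Big\|zu_0+bz\sum_{k=0}^{d-1}w_ku_{k+1}\Big\|
 \geq2\|u_0\|+2\Big\|\sum_{k=0}^{d-1}w_ku_{k+1}\Big\|.
\]
Induction on $d$ shows that $(w_k)_{k\geq0}$ is doubling. This family has size $\aleph_0=|G|$, so Theorem \ref{criterion} applies.
\end{proof}

\section*{AI statement}

This article, including its proofs, was produced by an AI system. The ideas taken from earlier work are credited in the text.

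\end{document}
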